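\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\Oc{\mathcal O}
\newcommand\Pj{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\NL{\mathrm{NL}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{case}[theorem]{Case}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A splitting criterion in families of small codimension]{A splitting criterion for bundles of rank $2$ and $3$ on threefolds in families of small codimension}
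\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smooth hypersurfaces of degree $d\geq 6$ in $\Pj^4$ on which Horrocks' criterion fails in rank $2$ form a set of codimension exactly $d-5$. Up to a set of codimension $3(d-5)$, they are those which contain a line or a conic. For large $d$ the same is true in rank $3$. We also compute the codimension of every locus of Pfaffian threefolds.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\Pj^4$ be a smooth complex hypersurface of degree $d$. Every line bundle on $X$ comes from $\Pj^4$, so bundles can distinguish one such threefold from another only in higher rank. The first ones to look at are the {\it arithmetically Cohen--Macaulay (ACM)} bundles, defined by $H^1(\E(n))=H^2(\E(n))=0$ for all $n$. In rank $2$ the two vanishings are equivalent, and by Serre's correspondence these bundles govern the subcanonical ACM curves on $X$.

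On a projective space, a bundle without intermediate cohomology {\it splits}, that is, it is a sum of line bundles (Horrocks, \cite{Ho}). In rank $2$ this criterion remains true on a general threefold of general type in $\Pj^4$.

\begin{theorem}\label{old} {\rm (Chiantini--Madonna \cite{CM2} for $d=6$; Mohan Kumar--Rao--Ravindra \cite{MRR2})} On a general hypersurface of degree $d\geq6$ in $\Pj^4$, all ACM bundles of rank $2$ split.
\end{theorem}

Ravindra \cite{Ra} related this theorem to Griffiths' infinitesimal invariant. That method was recently applied to globally generated bundles of small regularity on very general hypersurfaces \cite{LRR}. In rank $3$, Ravindra and Tripathi proved the splitting on general hypersurfaces of degree at least $3$ in $\Pj^5$ \cite{RT1} and obtained partial results in $\Pj^4$ \cite{RT2}.

These results do not say how special $X$ must be for the criterion to fail. Chiantini and Madonna asked in \cite{CM2} for a description of the special sextics, by analogy with the Noether--Lefschetz loci of surfaces. For surfaces, Green \cite{Gr2} and Voisin \cite{V1} proved that the largest loci come from lines and conics, and Otwinowska \cite{Ot} gave an asymptotic description of the next ones. We prove the corresponding results for ACM bundles.

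Let $U_d$ be the space of forms of degree $d$ which define smooth threefolds. Let $\NL_r(d)\subset U_d$ be the set of threefolds which carry a non-split ACM bundle of rank at most $r$. Let $L_d$ and $Q_d$ be the closed sets of threefolds which contain a line and a (possibly singular) plane conic, respectively. They are irreducible, of codimension $d-5$ and $2(d-5)$. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $d\geq6$ one has
$$\NL_2(d)=L_d\cup Q_d\cup\Sigma,$$
where $\Sigma$ is constructible of codimension at least $3(d-5)$.
\item There is $d_0$ such that, for $d\geq d_0$, the same statement holds for $\NL_3(d)$.
\end{enumerate}
\end{theorem}

Thus the bound ``codimension $\geq1$'' of Theorem \ref{old} is replaced by the exact value $d-5$, and $L_d$ is the only component of that codimension.

\begin{corollary}
Let $d\geq 6$, and let $X$ be a general member of any irreducible subvariety of $U_d$ of codimension $c<3(d-5)$. The following are equivalent, and they hold whenever $c<d-5$:
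\begin{enumerate}
\item a rank $2$ bundle $\E$ on $X$ splits if and only if $H^1(\E(n))=0$ for all $n$;
\item every subcanonical, ACM, locally complete intersection curve on $X$ is a complete intersection in $X$;
\item $X$ contains no line and no conic.
\end{enumerate}
\end{corollary}

\begin{example}
If $X$ contains a plane curve of degree $\delta\leq 3$, its equation has the form $g_1h_1+g_2h_2+g_3h_3$, where the $g_i$ define the curve. This is the Pfaffian of a $4\times4$ skew matrix, whose cokernel is a non-split ACM bundle of rank $2$. Such threefolds have codimension $\delta(d-5)$. So the value $3(d-5)$ is attained by plane cubics.
\end{example}

Both parts of Theorem \ref{main} follow from more precise statements. Put $s(n)=\binom{n+4}4$ for $n\geq0$ and $s(n)=0$ for $n<0$. Let $x=(x_1\leq\dots\leq x_m)$ be a sequence in $\ZZ$ or in $\frac12+\ZZ$, with $m\geq4$ even. Call it {\it admissible of degree $d$} if
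$$\sum x_i=d,\qquad x_i+x_{m-1-i}\geq1\quad(1\leq i\leq m-2).$$
A skew matrix has {\it type} $x$ if its $(i,j)$ entry is a form of degree $x_i+x_j$. Let $V(x)\subset U_d$ be the set of smooth Pfaffians of matrices of type $x$, and put
\begin{align*}
A(x)&=\sum_{i<j}s(x_i+x_j)-\sum_{i,j}s(x_i-x_j)+\sum_{i\leq j}s(-x_i-x_j),\\
e(x)&=s(d)-1-A(x)-s(2x_m-d).
\end{align*}

\begin{theorem}\label{exact}
For $d\geq6$, $\NL_2(d)$ is the union of the finitely many sets $V(x)$ with $x$ admissible of degree $d$. Each of them is non-empty and irreducible, of codimension exactly $e(x)$. The bundle $\E$ defined by a general matrix of type $x$ has $H^1(\E\otimes\E^\vee)=0$.
\end{theorem}

The codimensions for sextics are listed at the end of section 4. The rigidity of stable rank $2$ ACM bundles on a general quintic was proved in \cite{CM1}, and the dimension of the locus of linear determinants was computed in \cite{RV}.

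\begin{theorem}\label{asym}
There is an absolute constant $K$ with the following property. Let $T\subset U_d$ be an irreducible subvariety of codimension $c$, with $d>K\sqrt{c+1}$. If a general $X\in T$ carries a non-split ACM bundle of rank at most $3$, then it contains an integral curve of degree at most $c/(d-K\sqrt{c+1})$.
\end{theorem}

In rank $2$ we identify $e(x)$ with $h^2-h^1$ of $\E\otimes\E^\vee$ (section 3). We then estimate it by induction on $d$, and remove $h^1$ by Griffiths' monodromy argument (section 4). The number of cases does not depend on $d$, and Theorem \ref{old} is not used. In rank $3$ there is no parameter space like that of skew matrices, and we produce the curve directly from the resolution of the bundle (section 5).

We expect that Theorem \ref{main}(2) holds with $d_0=6$, but we have not proved this. The constants $K$ and $d_0$ given by our argument are effective but large.

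\section{Generalities}

Let $S$ be the complex polynomial ring in five variables, so that $s(n)=\dim S_n$. Fix $f\in U_d$ and put $X=\{f=0\}$ and $R=S/(f)$. By Lefschetz' theorem $R$ is factorial. For an ACM bundle $\E$ of rank $r$ put
$$M=H^0_*(\E),\qquad N=H^0_*(\E^\vee)=\Hom_R(M,R).$$
There is a free resolution over $S$
\begin{equation}\label{res}
0\to F_1\xrightarrow{\ \varphi\ }F_0\to M\to0,
\end{equation}
with $\det\varphi=f^r$ up to a scalar, and a matrix $\psi$ with $\varphi\psi=\psi\varphi=f\cdot\id$. Conversely every such pair defines an ACM bundle. Dualizing gives $N(d)=\coker\varphi^\vee$. We allow the grading of $M$ to be shifted by a rational number, and we grade duals and tensor powers accordingly.

The next two lemmas are of a kind used in \cite{MRR1}, \cite{MRR2} and \cite{RT1}.

\begin{lemma}\label{tensor}
Let $\E'$ be a second ACM bundle, with module $M'$. There is an exact sequence, natural in $\E'$,
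\begin{multline*}
0\to H^1_*(\E\otimes\E')(-d)\to M\otimes M'\\
\to H^0_*(\E\otimes\E')\to H^2_*(\E\otimes\E')(-d)\to0 .
\end{multline*}
Its first term is the torsion of the $R$-module $M\otimes M'$.
\end{lemma}
\begin{proof}
Restricting \eqref{res} to $X$ gives $0\to\E(-d)\to F_1|_X\to F_0|_X\to\E\to0$. Let $\mathcal G$ be the image of the middle map, and tensor with $\E'$. Since $\E'$ is ACM, the map $M\otimes M'\to H^0_*(\E\otimes\E')$ has cokernel $H^1_*(\mathcal G\otimes\E')=H^2_*(\E\otimes\E')(-d)$. Its kernel is the cokernel of $F_1\otimes M'\to H^0_*(\mathcal G\otimes\E')$, which is $H^1_*(\E\otimes\E')(-d)$.
\end{proof}

The tensor square of $F_1\to F_0$ is the direct sum of the complexes
\begin{gather}
S^2F_1\to F_1\otimes F_0\to\Lambda^2F_0,\label{alt}\\
\Lambda^2F_1\to F_1\otimes F_0\to S^2F_0.\label{sym}
\end{gather}
It has $H_0=M\otimes M$, $H_2=0$, and $H_1=\ker(F_1\otimes M\to F_0\otimes M)=H^0_*(\E\otimes\E)(-d)$. Near a point of $X$, $\varphi$ is the sum of an isomorphism and of $f\cdot\id_r$. This shows that $H_1$ is $H^0_*(S^2\E)(-d)$ for \eqref{alt}, and $H^0_*(\Lambda^2\E)(-d)$ for \eqref{sym}.

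\begin{lemma}\label{s2}
If $r=2$ or $3$, then $S^2M=H^0_*(S^2\E)$. In particular the torsion of $M\otimes M$ lies in $\Lambda^2M$.
\end{lemma}
\begin{proof}
The bundle $\Lambda^2\E$ is a twist of $\Oc_X$ or of $\E^\vee$, so it is ACM. The kernel sheaf $\mathcal K$ of the second map of \eqref{sym} is an extension of $\Lambda^2\E(-d)$ by a sum of line bundles on $\Pj^4$. Hence $H^1_*(\mathcal K)=H^2_*(\mathcal K)=0$, and so $F_1\otimes F_0\to S^2F_0\to H^0_*(S^2\E)\to0$ is exact.
\end{proof}

\begin{definition}
Let $\pi:N\otimes M\to\End(M)$ be the natural map. Its image consists of the maps which factor through a free $R$-module. We put
$$I(\E)=\{g\in S: g\cdot\id_M\in\operatorname{im}\pi\}.$$
This ideal does not change if we dualize $\E$, twist it, or add a line bundle.
\end{definition}

\begin{lemma}\label{deform}
If $\E$ extends to the first order deformation $f+\varepsilon g=0$, with $g\in S_d$, then $g\in I(\E)$.
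\end{lemma}
\begin{proof}
Since $H^1_*(\E)=0$, the resolution \eqref{res} extends. Thus $(f+\varepsilon g)\id=(\varphi+\varepsilon\varphi')(\psi+\varepsilon\psi')$, and $g\cdot\id=\varphi'\psi+\varphi\psi'$. So $g\cdot\id_M$ is induced by $\varphi'\psi$, and it factors through $(F_1\otimes R)(d)$.
\end{proof}

\begin{proposition}\label{tangent}
The set $\NL_r(d)$ is constructible. If $T$ is an irreducible variety of codimension $c$ whose general member lies in $\NL_r(d)$, then a general $X\in T$ has a non-split ACM bundle $\E$ of rank at most $r$ with $\dim(S/I(\E))_d\leq c$.
\end{proposition}
\begin{proof}
Take $\E$ indecomposable and \eqref{res} minimal; then $\rk F_0\leq rd$. Suppose that the list of degrees of generators of $F_0\oplus F_1$ has a gap larger than $2d$. The generators below the gap span a submodule stable under $\varphi$ and $\psi$. This gives an extension $0\to\E'\to\E\to\E''\to0$ of non-zero ACM bundles, with $\Hom(\E',\E''(2d-5))=0$ for reasons of degree. The four term sequence in the proof of Lemma \ref{tensor}, written for $\E'$, embeds $H^1(\E'\otimes\E''^\vee)$ in $H^3(\E'\otimes\E''^\vee(-d))$. The latter is zero by Serre duality, so $\E$ decomposes, which is absurd.

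Hence, up to twist, there are finitely many choices for $F_0$ and $F_1$. For each choice with $\rk F_0>\rk\E$, the triples $(f,\varphi,\psi)$ with $\varphi$ minimal form a variety, and $\NL_r(d)$ is the union of their images. By generic smoothness and Lemma \ref{deform}, the tangent space to $T$ at a general point is contained in $I(\E)_d$ for a suitable $\E$.
\end{proof}

\section{Rank $2$ bundles and Pfaffian threefolds}

Let $\E$ be non-split, ACM, of rank $2$. By \cite[Theorem B]{Bea}, the minimal resolution \eqref{res} can be chosen with $\varphi$ skew and $\Pf\varphi=f$. So $\varphi$ has some type $x$, with $m\geq4$ and $\sum x_i=d$. We write $\Pf_{ij}$ for the Pfaffian obtained by deleting the rows and columns $i,j$. The conditions defining admissibility resemble those known for Gorenstein ideals of codimension $3$ (see \cite{Di}).

\begin{proposition}\label{nec}
The type of $\varphi$ is admissible.
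\end{proposition}
\begin{proof}
Assume $x_i+x_j\leq0$ with $i<j$ and $i+j=m-1$. By minimality the first $i$ rows are supported in the last $i+1$ columns. Let $\Delta_l$ be the maximal minors of this block. Then $f=\sum\pm\Delta_lP_l$, where the $P_l$ are Pfaffians of size $m-2i\geq2$. In particular $\deg\Delta_l<d$ in every non-zero term. The $\Delta_l$ generate an ideal of height at most $2$, so they vanish on an integral surface in $X$. Its ideal has the form $(f,h)$. Then $h$ divides every term $\Delta_lP_l$, hence it divides $f$, which is absurd.
\end{proof}

We need the converse in one more variable.

\begin{proposition}\label{smooth}
If $x$ is admissible, a general matrix of type $x$ in six variables defines a smooth fourfold in $\Pj^5$. Moreover there is a minimal matrix of type $x$ in five variables with smooth Pfaffian.
\end{proposition}
\begin{proof}
Call a pair $i\neq j$ {\it allowed} if $x_i+x_j>0$. It suffices to prove the first statement for matrices supported on allowed pairs; the second follows by taking a hyperplane section. Let $W$ be the space of constant skew matrices with this support, and let $W_0\subset W$ be the critical locus of $\Pf|_W$. The $1$-jets of the allowed entries at a point of $\Pj^5$ are arbitrary. So, if $W_0$ has codimension at least $6$, being singular at that point imposes at least $6$ conditions, and we are done.

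A matrix $B\in W_0$ has a kernel of even positive dimension. Let $p_1<p_2<\cdots$ be the positions of the last non-zero coordinates of the vectors in the kernel. The upper triangular group acts on $W$ by $B\mapsto g^TBg$. It acts transitively on the Schubert cell of subspaces with positions $P=\{p_1,\dots,p_k\}$, which has dimension $\sum(p_t-t)$. So the matrices whose kernel contains such a subspace have codimension at least
\begin{equation}\label{cell}
\#\{\text{allowed pairs meeting }P\}-\sum_{t\leq k}(p_t-t).
\end{equation}
Let $r_p$ be the number of allowed pairs containing $p$. For $p\leq m-2$, all pairs $\{p,l\}$ with $l\geq m-1-p$ are allowed. Thus $r_p\geq p+1$, and $r_p\geq p+2$ if $p<m-1-p$. Also $r_{m-1}=r_m=m-1$.

If $\{p_1,p_2\}$ is not allowed, then $p_1+p_2\leq m-2$, and \eqref{cell} with $k=2$ is at least $(p_1+2)+(p_2+1)-(p_1+p_2-3)=6$. This covers all $B\in W_0$ of corank $2$: their Pfaffians $\pm\Pf_{ij}$ are the Pl\"ucker coordinates of the kernel, so $\Pf_{p_1p_2}\neq0$.

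If the corank is at least $4$ and $p_3\leq m-2$, then \eqref{cell} with $k=3$ is at least $\sum(p_t+1)-3-(\sum p_t-6)=6$.

In the remaining case the positions are exactly $p_1,p_2,m-1,m$. Then \eqref{cell} with $k=4$ is at least $r_{p_1}-p_1+4$, and we must exclude $r_{p_1}=p_1+1$. If this held, then $t=m-2-p_1$ would satisfy $1\leq t<p_1$ and $x_t+x_{p_1}\leq0$. Move the kernel to the coordinate subspace. The first $t$ rows of $B$ are then supported in $m-p_1-3=t-1$ columns. So the kernel contains a vector supported in the first $t<p_1$ positions, a contradiction.
\end{proof}

Now let $\varphi$ be any matrix of admissible type $x$ with smooth Pfaffian $f$, and let $\E$ be its cokernel. Grade $M$ so that
$$F_0=\bigoplus S(x_i-d/2),\qquad F_1=\bigoplus S(-x_i-d/2).$$
The matrix $\psi=(\pm\Pf_{ij})$ defines a symplectic form on $\E$. It identifies $\E$ with $\E^\vee$ and $H^0_*(\Lambda^2\E)$ with $R$. If $v_i$ are the generators of $M$, then $v_i\wedge v_j$ maps to $\pm\Pf_{ij}$. So Lemmas \ref{tensor} and \ref{s2} give an exact sequence
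\begin{equation}\label{four}
0\to H^1_*(\E\otimes\E^\vee)(-d)\to\Lambda^2M\to R\to H^2_*(\E\otimes\E^\vee)(-d)\to0.
\end{equation}
The last term is $S/I(\E)$, and $I(\E)$ is generated by the $\Pf_{ij}$. That this module is cyclic was proved in \cite{MRR1}.

\begin{proposition}\label{euler}
One has $h^2(\E\otimes\E^\vee)-h^1(\E\otimes\E^\vee)=e(x)$. In particular $e(x)=0$ when $d=5$.
\end{proposition}
\begin{proof}
By \eqref{four} the difference is $s(d)-1-\dim(\Lambda^2M)_d$. The complex \eqref{alt} in degree $d$ and Lemma \ref{s2} give $\dim(\Lambda^2M)_d=A(x)+\dim(S^2M)_0$. Admissibility implies $x_{m-1}+x_m<d$ and $x_m-x_1<d$. So all generators of $F_1\otimes F_0$ and $S^2F_0$ have positive degree, except possibly $v_m^2$. Hence $\dim(S^2M)_0=s(2x_m-d)$. The last assertion follows from Proposition \ref{smooth} and Serre duality.
\end{proof}

\section{The codimension of the Pfaffian loci}

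When $m=4$, the six degrees $x_i+x_j$ form three pairs $\{\alpha_k,d-\alpha_k\}$ with $1\leq\alpha_1\leq\alpha_2\leq\alpha_3\leq d/2$. A smooth form is not a sum of two products of forms of positive degree. Therefore $V(x)=L_d$ for $\alpha=(1,1,1)$, and $V(x)=Q_d$ for $\alpha=(1,1,2)$.

\begin{proposition}\label{bound}
Let $x$ be admissible of degree $d\geq5$. Then $e(x)\geq3(d-5)$, unless $m=4$ and $\alpha$ is $(1,1,1)$ or $(1,1,2)$. In these two cases $e(x)$ is $d-5$ and $2(d-5)$, respectively.
\end{proposition}

We argue by induction on $d$. Proposition \ref{euler} settles $d=5$, so let $d\geq6$.

\begin{case} The proposition holds when $m=4$.
\end{case}
\begin{proof}
Here $e(x)$ is the coefficient of $t^d$ in $\prod_{i<j}(1-t^{x_i+x_j})/(1-t)^5$. Indeed two of the six degrees add up to $d$ (three times) or to $d-x_i+x_j$ with $i\ne j$. Three add up to $d+2x_i$, to $2d-2x_i$, or to more than $d$. Four or more add up to more than $d$.

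This series equals $(1-t)P_{\alpha_1}P_{\alpha_2}P_{\alpha_3}$, where $P_a=(1-t^a)(1-t^{d-a})/(1-t)^2$. For $a+1\leq d/2$ we have $P_{a+1}-P_a=t^a+\dots+t^{d-2-a}$. This polynomial and all the $P_a$ are non-negative, symmetric and unimodal, with centre $(d-2)/2$. A product of three such polynomials has the same properties, with centre $(3d-6)/2\geq d$. Hence $e(x)$ is non-decreasing in each $\alpha_k$. For $\alpha=(1,1,1)$, $(1,1,2)$, $(1,1,3)$, $(1,2,2)$, direct expansion gives $d-5$, $2(d-5)$, $3(d-5)$, $4(d-5)$.
\end{proof}

Now let $m\geq6$. Put
$$y=(x_1,\dots,x_{m-1}),\quad z=x_m,\quad\sigma=d-z,\quad\iota=\sigma-x_{m-1}.$$
Admissibility gives $z>0$ and $\iota\geq(m-2)/2\geq2$.

We construct an admissible sequence $x'$ of degree $d-1$. Let $b$ be the first index with $x_b=z$, and replace $x_b$ by $z-1$. Admissibility can fail only if $b\leq m-2$ and the entries in positions $b$ and $m-1-b$ become opposite. In that event delete these two entries; the other pairs are preserved, so the result is admissible. Deleting two opposite entries does not change $A$, as one checks from its definition.

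Take a minimal $\varphi$ of type $x$ with smooth Pfaffian. The section $v_m$ has the lowest degree, so it does not vanish on a divisor. Hence the ideal $J=(\Pf_{1m},\dots,\Pf_{m-1,m})$, which contains $f$, has codimension $3$. By \cite{BE}, $S/J$ is Gorenstein, with resolution
$$0\to S(-2\sigma)\to\bigoplus_{i<m}S(-\sigma-x_i)\to\bigoplus_{i<m}S(-\sigma+x_i)\to S.$$
Let $(h_i)$ be its $h$-vector. Then $h_i=\binom{i+2}2$ for $i<\iota$, and $h_i=h_{2\sigma-3-i}$. The sequence is unimodal by \cite[Theorem 4.2]{St}.

For $w=z$ and $w=z-1$ put $E(w)=s(\sigma+w)-1-A(y,w)-s(w-\sigma)$. Then $e(x)=E(z)$. Also $e(x')\leq E(z-1)$, because the largest entry of $x'$ is at least $z-1$. Separating the terms which involve $w$, and using the resolution, we get
$$E(w)=\dim(S/J)_{\sigma+w}+\dim J_{\sigma-w}-s(-2w)-A(y).$$
Since $s(-2z)=0$, it follows that
\begin{equation}\label{step}
e(x)-e(x')\geq D_1-D_2,
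\end{equation}
where
$$D_1=\sum_{i=0}^dh_i,\qquad D_2=\sum_{0\leq i\leq\sigma-z+1}\Big(\binom{i+2}2-h_i\Big).$$

\begin{case} The proposition holds when $m\geq6$ and $z>x_{m-1}$.
\end{case}
\begin{proof}
Here $x'$ has length $m$, so $e(x')\geq3(d-6)$, and we need $D_1-D_2\geq3$. We always have $D_1\geq\binom{\iota+2}3\geq4$. If $z\geq x_{m-1}+2$, then $D_2=0$. If $z=x_{m-1}+1$, then $D_2=\dim J_\iota\leq m-1\leq2\iota+1$, which suffices for $\iota\geq3$. For $\iota=2$ we have $2\sigma-3=d-2\geq4$, so $D_1\geq1+3+3+3+1$, while $D_2\leq5$.
\end{proof}

\begin{case} The proposition holds when $m\geq6$ and $z=x_{m-1}$.
\end{case}
\begin{proof}
By induction $e(x')\geq0$, so we need $D_1-D_2\geq3d-15$. We have $d=\iota+2z\geq\iota+1$ and $2\sigma-3=d+\iota-3$. Symmetry and unimodality give
$$h_i\geq\binom{\iota+1}2\ \ (\iota-1\leq i\leq d-2),\qquad h_{d-1}=\binom\iota2,\qquad h_d=\binom{\iota-1}2.$$
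Therefore
\begin{align*}
D_1&\geq\binom{\iota+2}3+(d-\iota-1)\binom{\iota+1}2+(\iota-1)^2,\\
D_2&=(\iota+2)^2-h_\iota-h_{\iota+1}\leq6\iota+3.
\end{align*}
If $\iota=2$, then $D_1\geq3d-4$ and $h_2,h_3\geq3$, so $D_2\leq10$. If $\iota=3$, then $D_1-D_2\geq6d-31\geq3d-15$. If $\iota\geq4$, then
$$D_1-D_2\geq3d-15+\binom{\iota+2}3+(\iota-1)^2-9(\iota-1)\geq3d-15.$$
\end{proof}

This proves Proposition \ref{bound}.

\begin{proof}[Proof of Theorem \ref{exact} and of Theorem \ref{main}(1)]
There are finitely many admissible $x$, since $m\leq2d$ and $|x_i|\leq d$. By Proposition \ref{nec}, the sets $V(x)$ cover $\NL_2(d)$. They are irreducible, and non-empty by Proposition \ref{smooth}. As $e(x)>0$, the corresponding bundles have $h^2(\E\otimes\E^\vee)>0$, so they do not split.

The differential of $\Pf$ at $\varphi$ has image $I(\E)_d$. Let $\mathcal U$ be the open set of matrices of type $x$ where $\Pf\varphi\in U_d$ and this differential has maximal rank. By \eqref{four}, for $\varphi\in\mathcal U$,
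$$\operatorname{codim}V(x)=h^2(\E\otimes\E^\vee)=e(x)+h^1(\E\otimes\E^\vee).$$
With Proposition \ref{bound}, this gives Theorem \ref{main}(1). It remains to prove that $h^1$ vanishes for some $\varphi\in\mathcal U$.

By Proposition \ref{smooth} we may choose $\varphi\in\mathcal U$ so that $X$ is a very general hyperplane section of a smooth fourfold in $\Pj^5$. We follow an argument of Griffiths \cite{Gri}. The largest rational Hodge substructure of $H^3(X)$ contained in $H^{2,1}\oplus H^{1,2}$ is invariant under monodromy. The monodromy representation is irreducible (\cite[Theorem 3.27]{V2}) and $h^{3,0}(X)>0$. So this substructure is zero.

Suppose that $0\neq\xi\in H^1(\E\otimes\E^\vee)$. The resolution \eqref{res} identifies $\operatorname{Ext}^1_{\Pj^4}(\E,\E)$ with $(M\otimes M)_d$, and $H^1(\E\otimes\E^\vee)$ with its torsion. By Lemma \ref{s2}, $\xi$ is the class of a deformation $\varphi+\varepsilon\varphi'$ with $\varphi'$ skew and $d\Pf(\varphi')\in\CC f$. Subtracting a multiple of $\varphi$, we may assume $d\Pf(\varphi')=0$. Since $\Pf$ has constant rank on $\mathcal U$, the vector $\varphi'$ is tangent to a smooth curve $B$ in the fibre. We get a family of bundles on $X$ over $B$, with Kodaira--Spencer class $\xi$ at $\varphi$.

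Extend this family to a coherent sheaf on $X\times\overline B$, with $\overline B$ smooth and projective. Its class $ch_2$ defines a morphism of Hodge structures $H_1(\overline B)\to H^3(X)$ with image in $H^{2,1}\oplus H^{1,2}$. This morphism is therefore zero, and so is the component of $ch_2$ in $H^2(\Omega^1_X)\otimes H^0(\Omega^1_{\overline B})$. On $X\times B$, $ch_2$ is a multiple of the trace of the square of the Atiyah class. Evaluating that component at $\varphi$, we obtain
\begin{equation}\label{at}
\tr(\At(\E)\circ\xi)=0\quad\text{in }H^2(\Omega^1_X).
\end{equation}

Let $\vartheta\in H^1(T_X(-d))$ be the class of the normal bundle sequence, and let $\eta\in H^2(\E\otimes\E^\vee(-d))$ be its contraction with $\At(\E)$. For $g\in S_d$, the class $g\eta$ is the obstruction to extending $\E$ to $f+\varepsilon g=0$ (see \cite{HT}). Since $I(\E)_d\neq S_d$, Lemma \ref{deform} gives $\eta\neq0$. By \eqref{four}, $\eta$ then generates $H^2_*(\E\otimes\E^\vee)$. Serre duality provides $p\in S_{2d-5}$ with $\tr(p\eta\circ\xi)\neq0$ in $H^3(\omega_X)$. Up to sign, this is the pairing of $p\vartheta$ with the class \eqref{at}, a contradiction.
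\end{proof}

For sextics one can list the admissible sequences and evaluate $e$. Normalize $\E$ by $h^0(\E)>h^0(\E(-1))=0$. Then $c_1=6-2x_m$, and $c_2$ is the degree of the zero scheme of $v_m$. The following table gives all the Chern classes of indecomposable rank $2$ ACM bundles on smooth sextics and, in the same order, the codimension of the sextics which carry them.
$$\begin{array}{r|l|l}
c_1&c_2&\text{codimension}\\ \hline
-3&1&1\\
-2&2&2\\
-1&3,\,4,\,5&3,\,4,\,5\\
0&4,\,6,\,8&2,\,5,\,8\\
1&5,\,8,\,9,\,11,\,12,\,13,\,14&1,\,4,\,6,\,8,\,10,\,12,\,14\\
2&14,\,16,\,18,\,20&4,\,8,\,12,\,16\\
3&26,\,27,\,28,\,29,\,30&13,\,15,\,17,\,19,\,21\\
4&40&20\\
5&55&23
\end{array}$$
The pairs $(1,5)$ and $(0,4)$ correspond to the plane curves residual to a line and to a conic.

\section{Rank $3$ bundles and curves of small degree}

Call an integral curve {\it $k$-small} if it is a component of a complete intersection of three hypersurfaces of degree $k$ in $\Pj^4$. It is then $k'$-small for all $k'\geq k$. The main step is a statement about a single threefold.

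\begin{proposition}\label{curve}
There is an absolute constant $K_0$ with the following property. Let $\E$ be a non-split ACM bundle of rank at most $3$ on $X$, with $\dim(S/I(\E))_d\leq c$ and $d>K_0\sqrt{c+1}$. Then $X$ contains a $k$-small curve with $k\leq K_0\sqrt{c+1}$.
\end{proposition}

Put $I=I(\E)$ and $j=\lceil6\sqrt{c+1}\,\rceil$. The symbol $O(\cdot)$ always hides an absolute constant. Only finitely many quantities of size $O(j)$ occur in the proof, and we take $K_0$ so large that all of them are less than $d$. We look for an $O(j)$-small curve on $X$.

We begin by finding forms of low degree, in the spirit of \cite{Ot}.

\begin{lemma}\label{forms}
There is a regular sequence $p_1,p_2,p_3\in S_j$ with $p_i^2S_d\subset I$.
\end{lemma}
\begin{proof}
Put $B=S/I$. The ratio $\dim B_n/s(n)$ is non-increasing (pass to a monomial ideal and count divisors). So $\dim B_{d+j}\leq16c$. Choose $b\in B_d$ such that $b:S_j\to B_{d+j}$ has maximal rank, and let $P$ be the kernel. In a linear space of maps, every element sends the kernel of an element of maximal rank into the image of that element. Thus $pB_d\subset S_jb$ for $p\in P$, and so $p^2B_d=0$.

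A surface imposes at least $\binom{j+2}2>16c$ conditions on $S_j$. Hence the base locus of $P$ has dimension at most $1$, and three general elements of $P$ will do.
\end{proof}

Let $\widetilde I=\pi^{-1}(R\cdot\id)\subset N\otimes M$, and regard $\pi$ as a map $\widetilde I\to R$. For $y,y'\in N\otimes M$ one has $(1\otimes\pi(y'))y=(\pi(y)^T\otimes1)y'$, as is clear on decomposable tensors. Hence
\begin{equation}\label{kos}
\pi(y')\,y=\pi(y)\,y'\qquad\text{for }y,y'\in\widetilde I.
\end{equation}
We combine this with the exactness of the Koszul complex
\begin{equation}\label{green}
\Lambda^2S_d\otimes S_{n-d}\to S_d\otimes S_n\to S_{n+d}\qquad(n\geq d+1)
\end{equation}
(see \cite{Gr1}). The next lemma is an algebraic version of the use of \eqref{green} in the Green--Voisin theorem on Abel--Jacobi maps \cite{Gr3}.

\begin{lemma}\label{symm}
Let $q$ be a form with $qS_d\subset I$. If $z\in S_d\cdot\widetilde I$ is homogeneous of degree at least $2d+1$ and $\pi(z)=0$, then $q^2z=0$.
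\end{lemma}
\begin{proof}
Let $g$ run over the monomials of degree $d$, and choose $h_g\in\widetilde I$ with $\pi(h_g)=qg$. Write $z=\sum gy_g$ with $y_g\in\widetilde I$, and put $r_g=\pi(y_g)$. By \eqref{kos}, $qz=\sum r_gh_g$. We have $\sum r_gg=0$ in $R$, and $\deg r_g\geq d+1$. Changing lifts of the $r_g$ by multiples of $f$, we may assume that this relation holds in $S$. By \eqref{green}, $qz$ is then a combination of the elements $g'h_g-gh_{g'}$. These are killed by $q$, again by \eqref{kos}.
\end{proof}

From now on \eqref{res} is minimal. Let $\mu_i$ be the least $n$ such that $M_{\leq n}$ generates a submodule of rank at least $i$. Fix a non-zero $v_1\in M_{\mu_1}$. It does not vanish on a divisor, so $Rv_1$ is saturated in $M$ and contains $M_{<\mu_2}$. In particular $\Lambda^2M$ is zero in degrees less than $\mu_1+\mu_2$.

\begin{lemma}\label{normal}
We may assume that $\E$ has rank $3$, and that $M$ is graded by $\ZZ$ or by $\frac12+\ZZ$, in such a way that:
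\begin{enumerate}
\item $H^0_*(\Lambda^2\E)$ has initial degree $0$;
\item $\mu_1+\mu_2>0$;
\item $H^0_*(\Lambda^3\E)=R(\gamma)$ with $\gamma\leq3\mu_2$;
\item all generators of $F_1$ have degree greater than $\mu_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
After removing line bundle summands, $\E$ is indecomposable. If it has rank $2$, grade it so that $H^0_*(\Lambda^2\E)=R$. Then $\mu_1+\mu_2>0$, since otherwise two sections would trivialize $\E$. Adding a summand $R(-k)$ with $k>\mu_2$ gives (1)--(3).

If it has rank $3$, first grade it so that $H^0_*(\Lambda^3\E)=R$. Then $N=H^0_*(\Lambda^2\E)$. Let $\nu_i$ be the numbers $\mu_i$ of $N$. Wedge products give $\nu_1\leq\mu_1+\mu_2$ and $\mu_1\leq\nu_1+\nu_2$. If both were equalities, then $\mu_2+\nu_2=0$. The pairing between $M_{\leq\mu_2}$ and $N_{\leq\nu_2}$ is non-zero, because both have rank at least $2$. It would then take a non-zero constant value, and $\E$ would decompose. So one of the inequalities is strict. After possibly dualizing, we may therefore assume
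$$\nu_1<\mu_1+\mu_2\qquad\text{and}\qquad\nu_1\leq\max(\mu_1,0).$$
Indeed this is clear if $\mu_1,\nu_1\leq0$; otherwise arrange that $\nu_1\leq\mu_1$, so that $\mu_1>0$. Now subtract $\nu_1/2$ from all degrees of $M$. Then (1) and (2) hold. The number $\gamma=3\nu_1/2$ is at most $3\max(\mu_1,0)$ in the new grading, which gives (3).

Finally, a minimal relation of degree at most $\mu_2$ involves only $v_1$, so it is $fv_1=0$. The corresponding row of $\psi$ then defines a map $M\to R$ which sends $v_1$ to $1$. This contradicts the indecomposability of the bundle we started from.
\end{proof}

Fix a non-zero $\omega\in H^0_*(\Lambda^2\E)_0$. Let $\mathfrak a\subset S$ be the ideal of forms $p$ such that $p\omega$ lies in the image of $\Lambda^2M$. By (2), $1\notin\mathfrak a$.

For a number $\kappa$, let $\varphi_\kappa:F_1^{\leq\kappa}\to F_0^{\leq\kappa}$ be the part of $\varphi$ involving the generators of degree at most $\kappa$. It is injective. Let $\mathfrak f_\kappa$ be its ideal of maximal minors, with $\mathfrak f_\kappa=S$ if $F_1^{\leq\kappa}=0$. Put $\kappa_0=4j+5$.

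\begin{lemma}\label{ann}
One has $p_i^4\,\mathfrak f_{\kappa_0}\subset\mathfrak a$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
View $\omega$ as a skew map $N\to M$. Since the rank is $3$, there is a cross product $\Lambda^2N\to M(-\gamma)$, and $\omega(u)=u\times w$ for some $w\in N$. Define $\lambda:\Lambda^2N\to N\otimes M$, of degree $0$, by
$$\lambda(u\wedge u')=u\otimes(u'\times w)+u'\otimes(w\times u)+w\otimes(u\times u').$$
By Cramer's rule $\pi\lambda(u\wedge u')=\det(u,u',w)\id$, so $\lambda$ takes values in $\widetilde I$. If $t\in\Lambda^2N\subset N\otimes N$ is torsion, then the cross product kills it. In that case $\lambda(t)=(1\otimes\omega)t$ and $\pi\lambda(t)=0$.

Suppose that $p\in S_n$ is not in $\mathfrak a$. By Lemma \ref{tensor}, the map
$$1\otimes p\omega:H^2(\E\otimes\E^\vee(-d))\to H^2(\E\otimes\E(n-d))$$
sends the class of $\id$ to the class of $\pm p\omega$, which is non-zero. So its Serre dual $H^1(\E^\vee\otimes\E^\vee(2d-5-n))\to H^1(\E^\vee\otimes\E(2d-5))$ is non-zero. By Lemmas \ref{tensor} and \ref{s2}, applied to $\E^\vee$, there is a torsion element $t\in\Lambda^2N$ of degree $3d-5-n$ with $p\lambda(t)\neq0$.

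Assume now that $p=p_i^4\Delta$ with $\Delta\in\mathfrak f_{\kappa_0}$. A generator of $F_1$ of degree $\alpha$ gives a generator of $N$ of degree $d-\alpha$, and all $\alpha$ are positive. Since $\Delta$ annihilates $\coker\varphi_{\kappa_0}^\vee$, it maps $N$ into the span of the generators with $\alpha>\kappa_0$. So $\Delta t$ is a combination of elements $u\wedge u'$ of degree less than $2d-\kappa_0$. Its own degree is $3d-\kappa_0\geq2d+1$. Hence $z=\lambda(\Delta t)$ lies in $S_d\cdot\widetilde I$. Lemma \ref{symm} with $q=p_i^2$ gives $p\lambda(t)=q^2z=0$, a contradiction.
\end{proof}

\begin{case} Proposition \ref{curve} holds when $\mu_2\geq\kappa_0$.
\end{case}
\begin{proof}
Here $\mathfrak f_{\kappa_0}=S$, so $g_i=p_i^4$ lies in $\mathfrak a$. As $4j<2\mu_2$, we can write $g_i\omega=v_1\wedge w_i$ with $w_i\in M$. The kernel of $v_1\wedge:M\to H^0_*(\Lambda^2\E)$ is $Rv_1$. So $(w_i)$ is a $1$-cocycle in the Koszul complex of $g=(g_1,g_2,g_3)$ with coefficients in $M/Rv_1$.

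Suppose that $X$ contains no component of the curve $p_1=p_2=p_3=0$. Then $g$ is a regular sequence on $R$, and on the maximal Cohen--Macaulay module $M$. From $H^1(g;M)=H^2(g;R)=0$ we get $H^1(g;M/Rv_1)=0$. So $w_i\equiv g_iw$ modulo $Rv_1$ for some $w\in M$, and $\omega=v_1\wedge w$. This contradicts $1\notin\mathfrak a$. Hence $X$ contains a $j$-small curve.
\end{proof}

\begin{case} Proposition \ref{curve} holds when $\mu_2<\kappa_0$.
\end{case}
\begin{proof}
Now $\mu_1>-\kappa_0$ and $\gamma<3\kappa_0$.

\begin{claim}\label{cramer}
Let $\kappa\geq\kappa_0$. There are a graded free $R$-submodule $\Phi\subset M$ of rank at most $3$, and a non-zero form $\Delta\in R$ of degree at most $6\kappa$, such that $\Delta M_{\leq\kappa}\subset\Phi$.
\end{claim}
\begin{proof}
Let $\Phi$ be spanned by a maximal independent set of homogeneous elements $v_i\in M_{\leq\kappa}$. There are two or three of them. If there are three, take $\Delta=\det(v_1,v_2,v_3)$, which has degree at most $3\kappa+\gamma$.

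If there are two, the products $v\wedge v'$ of elements of $M_{\leq\kappa}$ lie in a saturated rank $1$ submodule of $H^0_*(\Lambda^2\E)$. Since $R$ is factorial, this submodule is free, on a generator $\omega'$ of degree $\geq0$. Write $v\wedge v'=[v,v']\omega'$. Then $\Delta=[v_1,v_2]$ has degree at most $2\kappa$, and $\Delta v=[v,v_2]v_1+[v_1,v]v_2$.
\end{proof}

\begin{claim}\label{minors}
For $\kappa\geq\kappa_0$, the ideal $\mathfrak f_\kappa$ is generated in degree $O(\kappa)$.
\end{claim}
\begin{proof}
Let $i$ and $n$ run over the coset of $\ZZ$ which grades $M$, and put $\rho_i=\rk F_0^{\leq i}-\rk F_1^{\leq i}\geq0$. By \eqref{res},
$$\dim M_n=\sum_{i\leq n}\rho_i\binom{n-i+3}3.$$
Take $2\kappa\leq n\leq3\kappa$. Claim \ref{cramer}, applied with $3\kappa$, gives $\dim M_n=O(\kappa^4)$. Hence $\sum_{i\leq\kappa}\rho_i=O(\kappa)$.

Let $\kappa'$ be the largest index $\leq\kappa$. Let $a$ and $\alpha$ run over the degrees of the generators of $F_0^{\leq\kappa}$ and $F_1^{\leq\kappa}$. A maximal minor uses all the $\alpha$ and as many of the $a$. So its degree is at most
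$$\sum_a(\kappa'-a)-\sum_\alpha(\kappa'-\alpha)=\sum_{i<\kappa'}\rho_i.$$
\end{proof}

Let $\kappa_0\leq\kappa=O(j)$, and let $Z_\kappa\subset\Pj^4$ be the zero set of $\mathfrak f_\kappa$. It is contained in $X$, because $\varphi$ is invertible outside $X$. It contains no surface. Indeed an integral surface in $X$ has an ideal $(f,h)$; the minors, having degree less than $d$, would be multiples of $h$, and then $\{h=0\}\subset X$. If $Z_\kappa$ has a component of dimension $1$, then three general forms of degree $O(j)$ in $\mathfrak f_\kappa$ show that this component is $O(j)$-small, and we are done. So we assume that $Z_\kappa$ is finite for the two values of $\kappa$ used below, and we derive a contradiction.

Put $G_\kappa=\coker\varphi_\kappa$. The complex \eqref{alt} for $\varphi_\kappa$ has length $2$, and it is acyclic outside a set of codimension at least $4$. By the acyclicity lemma it resolves $\Lambda^2G_\kappa$. This $S$-module thus has projective dimension at most $2$ and is locally free in codimension $3$. So it is reflexive. Comparing presentations, we also see that $\Lambda^2G_\kappa\to\Lambda^2M$ is bijective in degrees $\leq\kappa-\kappa_0$.

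Since $Z_{\kappa_0}$ is finite, Lemma \ref{ann} and Claim \ref{minors} give two coprime forms $a_1,a_2\in\mathfrak a$ of the same degree $n=O(j)$. Lift $a_i\omega$ to $t_i\in(\Lambda^2M)_n$. Then $w=a_2t_1-a_1t_2$ maps to zero in $H^0_*(\Lambda^2\E)$. Take $\Delta$ and $\Phi$ from Claim \ref{cramer}, applied with $2n+\kappa_0$. Then $\Delta^2w$ comes from $\Lambda^2\Phi$, which injects into $H^0_*(\Lambda^2\E)$. So $\Delta^2w=0$ in $\Lambda^2M$.

Lift $\Delta$ to $S$ and put $\kappa=2n+2\deg\Delta+\kappa_0=O(j)$. We may regard $t_1,t_2$ as elements of $\Lambda^2G_\kappa$, and the equation $\Delta^2w=0$ holds there. This module is reflexive. So $w=0$, and then $t_i=a_it$ for some $t$. As $a_1$ is non-zero in $R$, the element $t$ maps to $\omega$. This contradicts $1\notin\mathfrak a$.
\end{proof}

This proves Proposition \ref{curve}. The rest is a count of parameters.

\begin{lemma}\label{count}
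Let $d\geq3k$. The threefolds which contain a $k$-small curve of degree $\delta$ have codimension at least $\delta(d-6k)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be such a curve. Its general hyperplane section consists of $\delta$ points in a complete intersection of type $(k,k,k)$ in $\Pj^3$. They impose independent conditions in all degrees $\geq3k-3$. So $\Gamma$ imposes at least $\delta(d-3k+4)$ conditions on $S_d$.

A form of degree $k$ through $k\delta+1$ distinct points of $\Gamma$ vanishes on $\Gamma$. Thus $\Gamma$ is a component of the base locus of these forms, and the points determine it up to finitely many choices. So the curves $\Gamma$ depend on at most $3(k\delta+1)$ parameters. Subtracting gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym} and of Theorem \ref{main}(2)]
Propositions \ref{tangent} and \ref{curve} and Lemma \ref{count} give Theorem \ref{asym} with $K=6K_0$.

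Let $T$ be a component of the closure of $\NL_3(d)$, of codimension $c<3(d-5)$. For large $d$, Theorem \ref{asym} shows that a general member of $T$ contains an integral curve of degree at most $3$. Plane cubics depend on $15$ parameters and impose $3d$ conditions. Twisted cubics depend on $16$ parameters and impose $3d+1$ conditions. Either would give $c\geq3(d-5)$. So the curve is a line or a conic, and $T\subset L_d\cup Q_d$.
\end{proof}

\begin{remark}
The bound on the rank cannot be raised. A point of $X$ gives an expression $f=\sum_{i=1}^4\ell_ig_i$ with $\ell_i$ linear. The Koszul construction of \cite{BGS} turns it into a minimal $8\times8$ matrix factorization with determinant $f^4$. So $\NL_4(d)=U_d$ for all $d\geq2$.
\end{remark}

\end{document}
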